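\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\zb}{\bar\zeta}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Obstruction flat convex domains in $\CC^2$]{Convex domains in $\CC^2$ with obstruction flat,\\ nowhere spherical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong Ramadanov conjecture predicts that a bounded strictly pseudoconvex domain in $\CC^2$ has spherical boundary if the logarithmic coefficient of its Bergman kernel vanishes on the boundary. We show that this statement is false for convex domains with real-analytic boundary. Our examples are strongly convex outside at most four circles. Away from these circles the logarithmic coefficient vanishes on the boundary, yet the CR umbilical locus has no interior point. Pseudoconvex examples exist arbitrarily $C^1$-close to the ball, and they exhaust every pseudoconvex domain. In contrast, the conjecture holds for all strictly pseudoconvex domains in a $C^1$-neighborhood of any real ellipsoid. The general strictly pseudoconvex case remains open.
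\end{abstract}
\maketitle

\section{Introduction}
The local geometry of a strictly pseudoconvex hypersurface $M\subset\CC^2$ is governed by Cartan's tensor $Q$ \cite{Ca,CM}. Its zeros are the CR \emph{umbilical points}, and an open part of $M$ is spherical exactly when all of its points are umbilical. Huang--Ji \cite{HJ} found umbilical points on every real ellipsoid, and Son \cite{So} described the whole umbilical locus there.

A double divergence of $Q$ gives a scalar invariant $\OO$, the \emph{obstruction function}. If $M$ bounds a strictly pseudoconvex domain with defining function $\rho>0$, then Fefferman's expansion \cite{Fe} of the Bergman kernel reads
\begin{equation}\label{e:berg}
K=\phi\,\rho^{-3}+\psi\log\rho .
\end{equation}
Graham \cite{Gr} showed that $\psi|_M$ is a nonzero multiple of $\OO$, and that $\psi=O(\rho^2)$ forces $Q=0$. The equation $\OO=0$ alone has many non-spherical local solutions. The \emph{strong Ramadanov conjecture} in $\CC^2$ asserts that it has none among the boundaries of smooth bounded strictly pseudoconvex domains; see \cite{CE1,EXX}.

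The conjecture was proved by Ebenfelt \cite{Eb} for complete circular domains, following earlier work on Reinhardt domains \cite{BC,Na}. Curry--Ebenfelt proved it in the presence of any infinitesimal symmetry \cite{CE1}, and for all domains in a large $C^1$-neighborhood of the ball \cite{CE2}. Real ellipsoids are the subject of a recent preprint by Gregorovi\v c--Kossovskiy--Li--Shi \cite{GKLS}.

Other characterizations by the Bergman kernel are known to survive when the Levi form is allowed to degenerate. For instance, Savale--Xiao \cite{SX} extended the solution of Cheng's conjecture to domains of finite type in $\CC^2$. The main aim of this paper is to show that the strong Ramadanov conjecture does not survive, even for domains that are convex, circular and real-analytic.

Let $\Omega\subset\CC^2$ be a bounded pseudoconvex domain with smooth real-analytic boundary. The strictly pseudoconvex points form a dense open subset $M^\circ$ of $\partial\Omega$, and \eqref{e:berg} holds near each of them. We call $\partial\Omega$ \emph{obstruction flat} if $\OO=0$ on $M^\circ$, or equivalently if $\psi=0$ there. We call it \emph{nowhere spherical} if $Q$ vanishes on no nonempty open subset of $M^\circ$. Our main result is the following.

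\begin{theorem}\label{t:main}
There is a bounded, convex, complete circular domain $\Omega\subset\CC^2$ with smooth real-analytic boundary such that $\partial\Omega$ is obstruction flat and nowhere spherical.

Moreover,
\begin{enumerate}[(i)]
\item $\partial\Omega$ is strongly convex outside a union of at most four circles;
\item for any given $N$, the boundary can be chosen arbitrarily $C^N$-close to $\{|z|^6+|w|^6=1\}$.
\end{enumerate}
\end{theorem}

By Ebenfelt's theorem, a circular example must have Levi degenerate points. If convexity is relaxed to pseudoconvexity, examples are found everywhere.

\begin{corollary}\label{c:dense}
Consider the bounded pseudoconvex domains in $\CC^2$ whose boundary is smooth, real-analytic, obstruction flat and nowhere spherical.
\begin{enumerate}[(i)]
\item They include complete circular domains arbitrarily $C^1$-close to the unit ball.
\item Every pseudoconvex domain in $\CC^2$ is an increasing union of such domains.
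\end{enumerate}
\end{corollary}

Thus the $C^1$-rigidity of the ball \cite[Corollary 1.4]{CE2} also depends on strict pseudoconvexity. Under that hypothesis, the rigidity extends from the ball to ellipsoids of any eccentricity.

\begin{theorem}\label{t:ell}
Every real ellipsoid in $\CC^2$ has a $C^1$-neighborhood in which each smooth strictly pseudoconvex domain with obstruction flat boundary is biholomorphic to the ball.
\end{theorem}

We stress that we neither prove nor disprove the conjecture for general strictly pseudoconvex domains.

Theorem~\ref{t:main} is proved in Sections 3 and 4. For a circular domain, $\OO=0$ means that $\Delta R+\frac12R^2$ is harmonic, where $R$ is the curvature of a metric on $\PP^1$. This reduction comes from \cite{ES,Eb}, and the case of a constant harmonic function is the equation of extremal metrics studied by X.~X.~Chen \cite{Ch}. Our first observation is that both $R$ and the harmonic function may have poles at the zeros of the Levi form while the boundary stays real-analytic. This gives a family of solutions with three complex parameters.

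A general member of the family is not convex. Convexity is controlled by the quantity $\varrho_{ZZ}(L,L)$, which is a factor of the Cartan tensor of an ellipsoid \cite{So} and represents the projective Beltrami tensor of Barrett--Grundmeier \cite{BG}. We use two of the parameters to make it vanish wherever the Levi form does, and to the same order.

Corollary~\ref{c:dense} and Theorem~\ref{t:ell} are proved in Section 5. The latter is a short consequence of an integral identity of Curry--Ebenfelt.

\section{Preliminaries}
\subsection{The Cartan tensor and the obstruction function}
Let $\theta$ be a contact form on a strictly pseudoconvex hypersurface, with admissible coframe $\theta^1$ and $d\theta=ih_{1\bar1}\theta^1\wedge\theta^{\bar1}$. The Tanaka--Webster connection form $\omega$, the torsion $A$ and the scalar curvature $R$ are determined by
\begin{gather*}
d\theta^1=\theta^1\wedge\omega+A^1{}_{\bar1}\,\theta\wedge\theta^{\bar1},\qquad
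\omega+\bar\omega=d\log h_{1\bar1},\\
d\omega\equiv R\,h_{1\bar1}\,\theta^1\wedge\theta^{\bar1}\pmod\theta .
\end{gather*}
Up to nonzero universal constants, which play no role here, we have \cite{CL,CE1}
\begin{equation}\label{e:QO}
Q_{11}=\tfrac16R_{,11}+\tfrac i2RA_{11}-A_{11,0}-\tfrac{2i}3A_{11,}{}^1{}_1,
\qquad
\OO=Q_{11,}{}^{11}-iA^{11}Q_{11}.
\end{equation}
The vanishing of $Q$ or of $\OO$ at a point is independent of $\theta$ and invariant under local biholomorphisms.

Suppose that $\Omega$ is bounded and pseudoconvex with real-analytic boundary, and that $p\in M^\circ$. Near $p$, the Bergman kernel of $\Omega$ differs by a smooth function from that of a strictly pseudoconvex subdomain which has the same boundary near $p$ (see \cite{En}). This is why \eqref{e:berg} and Graham's formula for $\psi$ remain valid along $M^\circ$. The localization is used only to interpret our results in terms of $\psi$.

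\subsection{Circular hypersurfaces in local coordinates}
Let $\varphi$ be a real function on $\CC$ such that $\varphi-\log(1+|\zeta|^2)$ extends real-analytically to $\PP^1$. Put
\[
\zeta=z/w,\qquad \varrho(z,w)=|w|^2e^{\varphi(\zeta)},\qquad \Omega_\varphi=\{\varrho<1\}.
\]
Then $\varrho$ is positive and real-analytic on $\CC^2\setminus\{0\}$, and $\varrho(tZ)=|t|^2\varrho(Z)$ for $t\in\CC$ and $Z=(z,w)$. Hence $\Omega_\varphi$ is a bounded complete circular domain with smooth real-analytic boundary. We shall work with the two functions
\begin{equation}\label{e:hB}
h=\varphi_{\zeta\zb},\qquad B=\varphi_{\zeta\zeta}+\varphi_\zeta^2 .
\end{equation}

\begin{proposition}[cf.\ \cite{ES,Eb}]\label{p:circ}
The boundary of $\Omega_\varphi$ is strictly pseudoconvex over $\{h>0\}$. There, with $\theta=i\bar\partial\log\varrho$, $\theta^1=d\zeta$ and $\Delta=h^{-1}\partial_\zeta\partial_{\zb}$, we have $R=-\Delta\log h$ and
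\begin{equation}\label{e:circ}
Q_{11,}{}^1=\tfrac16\,\partial_\zeta\bigl(\Delta R+\tfrac12R^2\bigr),\qquad
\OO=\tfrac16\,\Delta\bigl(\Delta R+\tfrac12R^2\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Since $d\theta=ih\,d\zeta\wedge d\zb$, the structure equations give $\omega=(\log h)_\zeta\,d\zeta$, $A=0$ and $R=-\Delta\log h$. By \eqref{e:QO}, $6Q_{11}=R_{\zeta\zeta}-(\log h)_\zeta R_\zeta$. Therefore
\[
6Q_{11,}{}^1=h^{-1}\bigl(R_{\zeta\zeta\zb}-(\log h)_\zeta R_{\zeta\zb}\bigr)+RR_\zeta
=\partial_\zeta\bigl(\Delta R+\tfrac12R^2\bigr).
\]
Applying $h^{-1}\partial_{\zb}$ gives the formula for $\OO$.
\end{proof}

\begin{proposition}\label{p:conv}
The real Hessian of $\varrho$ at $(\zeta,1)$ is positive semidefinite if $|B(\zeta)|\leqslant h(\zeta)$. It is positive definite if the inequality is strict.
\end{proposition}
\begin{proof}
Let $E=z\partial_z+w\partial_w$. Differentiating $E\varrho=\varrho$ gives $\varrho_{ZZ}(E,X)=0$ and $\varrho_{Z\bar Z}(E,\bar X)=\bar X\varrho$ for every $(1,0)$-vector $X$. At $(\zeta,1)$, the vector $L=\partial_z-\varphi_\zeta E$ satisfies $L\varrho=0$. It follows that
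\[
\varrho_{ZZ}(L,L)=\varrho_{zz}=e^\varphi B,\qquad
\varrho_{Z\bar Z}(L,\bar L)=\varrho_{z\bar z}-|\varphi_\zeta|^2\varrho=e^\varphi h .
\]
For $X=\alpha E+\beta L$, one half of the real Hessian is thus
\[
\varrho_{Z\bar Z}(X,\bar X)+\Re\varrho_{ZZ}(X,X)=e^\varphi\bigl(|\alpha|^2+|\beta|^2h+\Re(\beta^2B)\bigr). \qedhere
\]
\end{proof}

\section{Obstruction flat perturbations of the hypersurface $|z|^6+|w|^6=1$}
This hypersurface corresponds to $\varphi_0=\frac13\log(1+|\zeta|^6)$, for which
\begin{equation}\label{e:base}
h_0=\frac{3|\zeta|^4}{(1+|\zeta|^6)^2},\qquad
B_0=\frac{2\zeta\zb^3}{(1+|\zeta|^6)^2},\qquad R_0=6 .
\end{equation}
In particular, $|B_0|=\frac23h_0$. Let $G$ be the group formed by the four maps $\zeta\mapsto\pm\zeta^{\pm1}$ of $\PP^1$.

\subsection{The system of equations}
For small $\delta\in\CC$, put
\[
s=(\zeta^2-\delta)(1-\delta\zeta^2),\qquad
g=\frac{1+\zeta^4}{s},\qquad
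h_\delta=\frac{3|s|^2}{(1+|\zeta|^6)^2},\qquad
\sigma_\delta=ih_\delta\,d\zeta\wedge d\zb .
\]
The function $g$ is nonconstant. Since $s$ is even and $s(1/\zeta)=\zeta^{-4}s(\zeta)$, both $g$ and $\sigma_\delta$ are $G$-invariant. The three forms
\begin{equation}\label{e:forms}
\sigma_\delta,\qquad g\,\sigma_\delta,\qquad |g|^2\sigma_\delta
\end{equation}
are real-analytic on all of $\PP^1$, jointly in $\zeta$ and $\delta$. On $\CC$ this holds because the factor $|s|^2$ cancels the poles, and at infinity it follows by invariance.

Given $\lambda=(\eps,\eta,\delta)\in\CC^3$, we look for real functions $u,k$ on $\PP^1$ and a real number $c$ such that
\begin{align}
\ddb u+\bigl(k+2\Re(\eps g)\bigr)e^u\sigma_\delta-6\sigma_0&=0,\label{e:s1}\\
\ddb k+\bigl(\tfrac12k^2+2k\Re(\eps g)+|\eps g|^2-c-\Re(\eta g)\bigr)e^u\sigma_\delta&=0,\label{e:s2}\\
\int_{\PP^1}\bigl(e^u\sigma_\delta-\sigma_0\bigr)&=0.\label{e:s3}
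\end{align}
The function $g$ enters only through the forms \eqref{e:forms}, so the system has real-analytic coefficients. For $\lambda=0$ it has the solution $(u,k,c)=(0,6,18)$.

Fix an integer $N\geqslant10$ and $0<\alpha<1$. All functions and forms in this section are $G$-invariant.

\begin{lemma}\label{l:inv}
The operator $\LL f=\ddb f+6f\sigma_0$ is an isomorphism from the invariant $C^{N,\alpha}$ functions onto the invariant $C^{N-2,\alpha}$ two-forms.
\end{lemma}
\begin{proof}
The operator is elliptic and formally self-adjoint, so it suffices to prove injectivity. Write $\zeta=e^{t+i\vartheta}$ and expand an element of the kernel as $\sum y_n(t)e^{in\vartheta}$. Each $y_n$ is bounded and satisfies
\[
y_n''-n^2y_n+18\operatorname{sech}^2(3t)\,y_n=0 .
\]
By invariance, only even $n$ occur, and $y_0$ is an even function of $t$.

For $n\neq0$, a solution is $y(t)=e^{|n|t}(|n|-3\tanh3t)$. It decays at $-\infty$, and it is unbounded at $+\infty$ because $|n|\neq3$. Hence $y(t)$ and $y(-t)$ span the solutions, and no nontrivial combination is bounded. For $n=0$, the even solutions are the multiples of the unbounded function $3t\tanh3t-1$. Thus all $y_n$ vanish.
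\end{proof}

\begin{proposition}\label{p:family}
For small $\lambda$, the system \eqref{e:s1}--\eqref{e:s3} has a real-analytic solution which depends smoothly on $\lambda$ in $C^{N,\alpha}$ and equals $(0,6,18)$ at $\lambda=0$. Define $v$ and $\varphi$ by
\begin{equation}\label{e:v}
\ddb v=e^u\sigma_\delta-\sigma_0,\qquad v(0)=0,\qquad \varphi=\varphi_0+v .
\end{equation}
Then $\Omega_\varphi$ is pseudoconvex, and its real-analytic boundary is obstruction flat. If $\eps\neq0$, the boundary is nowhere spherical.
\end{proposition}
\begin{proof}
At $\lambda=0$, the linearization of the system in the unknowns is
\begin{equation}\label{e:lin}
(\dot u,\dot k,\dot c)\longmapsto
\Bigl(\LL\dot u+\dot k\,\sigma_0,\ \ \LL\dot k-\dot c\,\sigma_0,\ \ \int\dot u\,\sigma_0\Bigr).
\end{equation}
Prescribe its value. By Lemma~\ref{l:inv}, the first two components determine $\dot k$ and $\dot u$ in terms of $\dot c$. Since $\LL1=6\sigma_0$, they depend on $\dot c$ through the additive terms $\dot c/6$ and $-\dot c/36$, respectively. The third component then determines $\dot c$. So \eqref{e:lin} is an isomorphism, and the implicit function theorem gives the solution.

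By \eqref{e:s3}, there is a unique $v$ satisfying \eqref{e:v}. It is $G$-invariant and depends smoothly on $\lambda$ in $C^{N,\alpha}$. Solutions of analytic elliptic systems are analytic \cite{Mo}, so $u$, $k$ and $v$ are real-analytic.

We have $h=\varphi_{\zeta\zb}=e^uh_\delta\geqslant0$, so $\Omega_\varphi$ is pseudoconvex. Where $s\neq0$, the function $\log|s|^2$ is harmonic, and hence
\[
Rh=-(\log h)_{\zeta\zb}=6h_0-u_{\zeta\zb}.
\]
By \eqref{e:s1}, this says that $R=k+2\Re(\eps g)$. In particular, $\Delta R=\Delta k$. Using \eqref{e:s2} and the identity $2(\Re(\eps g))^2=|\eps g|^2+\Re(\eps^2g^2)$, we obtain
\[
\Delta R+\tfrac12R^2=c+\Re(\eps^2g^2+\eta g).
\]
The right-hand side is harmonic, so $\OO=0$ by \eqref{e:circ}. If the circle $w=0$ is strictly pseudoconvex, then $\OO$ vanishes there by continuity. Finally, \eqref{e:circ} gives
\[
12\,Q_{11,}{}^1=(2\eps^2g+\eta)\,g' .
\]
For $\eps\neq0$ this is a nonzero rational function, so $Q$ vanishes on no open set.
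\end{proof}

\subsection{The first variation}
We need two facts about the Taylor coefficients of $v$ at $\zeta=0$.

\begin{lemma}\label{l:var}
We have $v_{\zeta\zeta\zeta\zeta}(0)=O(|\lambda|^2)$. The derivative of $v_{\zeta\zeta}(0)$ with respect to $\eta$ at $\lambda=0$ is an invertible $\RR$-linear map of $\CC$.
\end{lemma}
\begin{proof}
Let a dot denote a derivative in $\lambda$ at $\lambda=0$, and let $g_0=\zeta^2+\zeta^{-2}$. We have
\[
|s|^2=|\zeta|^4-2\Re\bigl(\delta\zb^2(1+\zeta^4)\bigr)+O(|\delta|^2).
\]
So the forms $\dot\sigma_\delta$ and $g_0\sigma_0$ contain only the angular modes $e^{\pm2i\vartheta}$. The same is therefore true of the source terms in the differentiated system.

The projection onto these modes preserves $G$-invariance. If we let it annihilate the two scalar components, it commutes with the isomorphism \eqref{e:lin}. Hence $\dot c=0$, and $\dot u$, $\dot k$ contain only the modes $e^{\pm2i\vartheta}$. By \eqref{e:v}, so does $\dot v$. In particular, the Taylor series of $\dot v$ has no term $\zeta^4$. Since $v=0$ at $\lambda=0$, the first assertion follows.

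Now differentiate in a direction $(0,\eta,0)$ with $\eta\neq0$. Then
\[
\LL\dot k=\Re(\eta g_0)\,\sigma_0,\qquad
\LL\dot u=-\dot k\,\sigma_0,\qquad
\ddb\dot v=\dot u\,\sigma_0 .
\]
The first equation shows that $\dot k\neq0$. Consequently,
\begin{equation}\label{e:green}
\int\Re(\eta g_0)\,\ddb\dot v=\int\dot u\,\LL\dot k=\int\dot k\,\LL\dot u=-\int\dot k^2\sigma_0<0 .
\end{equation}
Suppose that $\dot v_{\zeta\zeta}(0)=0$. As $\dot v$ contains only the modes $e^{\pm2i\vartheta}$, it then vanishes to fourth order at $0$, and by invariance also at $\infty$. The function $\Re(\eta g_0)$ is harmonic except for poles of order two at these points. By Green's formula on $\{r<|\zeta|<1/r\}$ with $r\to0$, the left-hand side of \eqref{e:green} vanishes. This contradiction proves the second assertion.
\end{proof}

\section{The convex members of the family}
We now choose $\eta$ and $\delta$, depending on $\eps$, so that $|B|\leqslant h$. Write $\delta=\tau^2$. In the disc $|\zeta|\leqslant1$, the function $h$ vanishes only at $\pm\tau$. All estimates below are on this disc, and all constants are independent of the small parameter $\lambda$.

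\subsection{The expansion of $B$}
The functions $\varphi$, $h$ and $B$ are even, and $B$ is bounded in $C^8$. With $\kappa=e^{u(0)}=1+O(|\lambda|)$, we can write
\begin{equation}\label{e:h}
h=3\kappa\,|\zeta^2-\delta|^2(1+\nu),
\end{equation}
where $\nu$ is even, is bounded in $C^{10}$, and vanishes at $0$. By \eqref{e:hB},
\begin{equation}\label{e:dbarB}
B_{\zb}=h_\zeta+2\varphi_\zeta h .
\end{equation}

\begin{lemma}\label{l:exp}
We have
\begin{equation}\label{e:exp}
B=\kappa\bigl(2\zeta\zb^3-6\bar\delta|\zeta|^2\bigr)+\beta_0+\beta_2\zeta^2+\beta_4\zeta^4+\mathcal R,
\end{equation}
where $\beta_0=v_{\zeta\zeta}(0)$, $\beta_2=O(|\lambda|^2)$ and $\beta_4=O(|\lambda|)$. The derivatives of $\mathcal R$ of order $j=0,1,2$ are $O\bigl((|\zeta|+|\tau|)^{6-j}\bigr)$.
\end{lemma}
\begin{proof}
Let $\beta_0+\beta_2\zeta^2+\beta_4\zeta^4$ be the part of the fifth order Taylor polynomial of $B$ at $0$ which does not involve $\zb$. By \eqref{e:base}, the $\beta_j$ vanish at $\lambda=0$, so they are $O(|\lambda|)$. From \eqref{e:hB} we find
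\[
\beta_0=v_{\zeta\zeta}(0),\qquad \beta_2=\tfrac12v_{\zeta\zeta\zeta\zeta}(0)+\beta_0^2 .
\]
Hence $\beta_2=O(|\lambda|^2)$ by Lemma~\ref{l:var}.

The other Taylor coefficients are determined by \eqref{e:h} and \eqref{e:dbarB}, which give
\[
B_{\zb}=6\kappa\,\zeta(\zb^2-\bar\delta)+3\kappa\,\partial_\zeta\bigl(|\zeta^2-\delta|^2\nu\bigr)+2\varphi_\zeta h .
\]
The first term integrates to the first term of \eqref{e:exp}. Give $\zeta,\zb$ the weight one and $\delta,\bar\delta$ the weight two. Recall that $\nu$ vanishes to second order at $0$ and that $\varphi_\zeta(0)=0$. So the Taylor polynomials of the last two terms are sums of monomials of weight at least five, with bounded coefficients. They contribute to $B$ monomials of weight at least six. These monomials and the Taylor remainder make up $\mathcal R$, and they satisfy the stated estimates.
\end{proof}

\subsection{The choice of the parameters}
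\begin{lemma}\label{l:choice}
For each small $\eps\neq0$, there are $\eta=O(|\eps|)$ and $\tau$ with $|\tau|^2\leqslant|\eps|$ such that one of the following holds.
\begin{enumerate}[(a)]
\item $\tau\neq0$, and $B$ vanishes at $\pm\tau$ together with its first derivatives.
\item $\tau=0$ and $\beta_0=\beta_2=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|\tau|^2\leqslant|\lambda|$, Lemma~\ref{l:exp} gives
\begin{equation}\label{e:two}
B(\tau)=\beta_0+O(|\lambda|^2),\qquad
B_\zeta(\tau)=-4\bar\tau^3+2\beta_2\tau+O(|\lambda||\tau|^3).
\end{equation}
The value $B(\tau)$ is a $C^1$ function of $(\eps,\eta,\tau)$. By Lemma~\ref{l:var}, its derivative in $\eta$ at the origin is invertible. Thus the equation $B(\tau)=0$ has a $C^1$ solution $\eta=\eta(\eps,\tau)$. The first formula in \eqref{e:two} shows that $\eta=O(|\eps|+|\tau|^2)$.

Substitute this solution, fix $\eps\neq0$, and let $\tau$ range over the disc $|\tau|^2\leqslant|\eps|$. There we have $\lambda=O(|\eps|)$. By \eqref{e:two}, the function $\Xi(\tau)=B_\zeta(\tau)/\tau$ extends continuously to $\tau=0$ with the value $2\beta_2$, and
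\[
\Xi(\tau)=-4\bar\tau^3/\tau+O(|\eps|^2).
\]
On the boundary circle, the first term has modulus $4|\eps|$ and winding number $-4$. For small $\eps$, it follows that $\Xi$ has a zero $\tau$ in the disc.

If this zero is $\tau=0$, we are in case (b). Otherwise $B(\tau)=B_\zeta(\tau)=0$. Also $B_{\zb}(\tau)=0$ by \eqref{e:dbarB}, because $h$ vanishes to second order at $\tau$. Since $B$ is even, we are in case (a).
\end{proof}

\subsection{The model polynomial}
For $\tau\neq0$, let
\[
B_*=2\zeta\zb^3-6\bar\tau^2|\zeta|^2+2\frac{\bar\tau^3}{\tau}\,\zeta^2+2\tau\bar\tau^3 .
\]
For $\tau=0$, let $B_*=2\zeta\zb^3$.

\begin{lemma}\label{l:model}
We have $|B_*|\leqslant\frac52|\zeta^2-\delta|^2$ on $\CC$.
\end{lemma}
\begin{proof}
This is clear for $\tau=0$. Otherwise put $\zeta=\tau x$. Then
\[
\frac{B_*}{2\tau\bar\tau^3}=x\bar x^3-3|x|^2+x^2+1=(\bar x^2-1)(|x|^2-1)-4(\Im x)^2 .
\]
Let $p=|x^2-1|$ and $q=\bigl||x|^2-1\bigr|$, so that $4(\Im x)^2=p^2-q^2$. The modulus of the right-hand side is at most
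\[
pq+p^2-q^2\leqslant\tfrac54p^2 .
\]
Since $|\zeta^2-\delta|^2=|\tau|^4p^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\eps\neq0$ be small, and choose $\eta$ and $\tau$ by Lemma~\ref{l:choice}. Then $\lambda=O(|\eps|)$. We claim that
\begin{equation}\label{e:claim}
|B|\leqslant\tfrac9{10}\,h\qquad\text{for }|\zeta|\leqslant1 .
\end{equation}
By \eqref{e:exp}, there are constants $\gamma_0,\gamma_2$ such that
\[
W:=B-\kappa B_*-\beta_4(\zeta^2-\delta)^2=\gamma_0+\gamma_2\zeta^2+\mathcal R .
\]
In case (b), $\gamma_0=\gamma_2=0$. In case (a), $W$ vanishes at $\pm\tau$ together with its first derivatives, because $B$ does and, by Lemma~\ref{l:model}, so does $B_*$. The equations $W_\zeta(\tau)=0$ and $W(\tau)=0$ then give $\gamma_2=O(|\tau|^4)$ and $\gamma_0=O(|\tau|^6)$. In both cases, $W$ vanishes to second order at $\pm\tau$, and its second derivatives are $O\bigl((|\zeta|+|\tau|)^4\bigr)$.

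As $W$ is even, we may assume that $\Re(\zeta\bar\tau)\geqslant0$. Then $|\zeta+\tau|\geqslant\frac12(|\zeta|+|\tau|)$, and Taylor's formula at $\tau$ yields
\[
|W|\leqslant C|\zeta-\tau|^2(|\zeta|+|\tau|)^4\leqslant4C\,|\zeta^2-\delta|^2(|\zeta|+|\tau|)^2 .
\]
Combining this with Lemma~\ref{l:model} and \eqref{e:h}, we obtain
\begin{align*}
|B|&\leqslant\bigl(\tfrac52+O(|\eps|+|\zeta|^2)\bigr)\,|\zeta^2-\delta|^2,\\
h&=\bigl(3+O(|\eps|+|\zeta|^2)\bigr)\,|\zeta^2-\delta|^2 .
\end{align*}
Since $\frac56<\frac9{10}$, there is an $r_0>0$ such that \eqref{e:claim} holds for $|\zeta|\leqslant r_0$ and all small $\eps$. On the annulus $r_0\leqslant|\zeta|\leqslant1$, the quotient $|B|/h$ tends uniformly to $|B_0|/h_0=\frac23$ as $\eps\to0$. This proves \eqref{e:claim}.

The function
\[
\varrho=(|z|^6+|w|^6)^{1/3}e^{v(z/w)}
\]
is homogeneous and symmetric in $z$ and $w$. By \eqref{e:claim} and Proposition~\ref{p:conv}, its real Hessian is therefore positive semidefinite on $\CC^2\setminus\{0\}$. It is positive definite away from the complex lines $z=\pm\tau w$ and $w=\pm\tau z$. Being continuous at the origin, $\varrho$ is convex. Thus $\Omega_\varphi$ is convex and satisfies (i).

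By Proposition~\ref{p:family}, its boundary is real-analytic, obstruction flat and nowhere spherical. Finally, $v\to0$ in $C^N$ as $\eps\to0$, which gives (ii). \hfill\qedsymbol

\section{Domains near the ball and near an ellipsoid}
\subsection{Proof of Corollary~\ref{c:dense}}
Let $\Omega=\{\varrho<1\}$ be one of the domains just constructed, and let $F$ be a holomorphic map into $\CC^2$. Suppose that a bounded domain $\Omega'$ is a component of $\{\varrho\circ F<c\}$, where $c>0$ is a regular value and $F$ is defined near $\overline{\Omega'}$. Then $\Omega'$ is pseudoconvex and has real-analytic boundary.

The Levi determinant of $\varrho\circ F-c$ is $|\det F'|^2$ times that of $\varrho-c$. So near each strictly pseudoconvex point of $\partial\Omega'$, the map $F$ is a local biholomorphism onto a strictly pseudoconvex part of $\sqrt c\,\partial\Omega$. Hence $\partial\Omega'$ is obstruction flat and nowhere spherical. It remains to choose $F$.

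\medskip\noindent
\emph{Part (i).} Given an integer $m\geqslant2$, define $r_1<\dots<r_m$ by $r_l^2/(1+r_l^2)=(l-\frac12)/m$. Then $r_1=1/r_m=(2m-1)^{-1/2}$. For $n$ large depending on $m$, let
\[
F=(F_1,F_2)=\Bigl(\prod_{l=1}^m(z^n-r_l^nw^n),\ \prod_{l=1}^m(z^n+r_l^nw^n)\Bigr).
\]
This homogeneous map vanishes only at the origin. Therefore
\[
(\varrho\circ F)^{1/mn}=(|z|^2+|w|^2)\,e^{\chi(\zeta)}
\]
for a real-analytic function $\chi$ on $\PP^1$. The boundary of $F^{-1}(\Omega)$ is the radial graph $|Z|=e^{-\chi/2}$. Since we may dilate, it suffices to make $d\chi$ small.

Put $r=|\zeta|$, $x_l=(\zeta/r_l)^n$ and $\Phi=\log\varrho$. Evaluating $F$ at $(\zeta,1)$ and the derivatives of $\Phi$ at $F(\zeta,1)$, we find
\[
\zeta\chi_\zeta=\frac1m\sum_{l=1}^mT_l-\frac{r^2}{1+r^2},\qquad
T_l=F_1\Phi_z\frac{x_l}{x_l-1}+F_2\Phi_w\frac{x_l}{x_l+1}.
\]
By homogeneity, $F_1\Phi_z+F_2\Phi_w=1$ and $|\Phi_z|+|\Phi_w|\leqslant C/|F|$. Here and below, $C$ depends only on $\Omega$. Let $e_l=1$ if $r>r_l$, and $e_l=0$ otherwise. We claim that
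\[
|T_l-e_l|\leqslant C\min\bigl(|x_l|,|x_l|^{-1}\bigr).
\]
This is immediate if $|x_l|\leqslant\frac12$ or $|x_l|\geqslant2$. In the remaining range, all other $x_j$ are close to $0$ or $\infty$, because $n$ is large. So $|F_1/(x_l-1)|$ and $|F_2/(x_l+1)|$ agree up to a factor of $2$. As one of $|x_l\pm1|$ is at least $1$, both are at most $2|F|$, and the claim follows.

For large $n$, the sum of the minima over $l$ is at most $2\min(1,r/r_1,r_m/r)$. By the choice of the radii,
\[
\Bigl|\frac1m\sum_le_l-\frac{r^2}{1+r^2}\Bigr|\leqslant\frac1m\min\Bigl(1,\frac r{r_1},\frac{r_m}r\Bigr).
\]
Hence
\[
(1+r^2)|\chi_\zeta|\leqslant\frac Cm\Bigl(r+\frac1r\Bigr)\min\Bigl(1,\frac r{r_1},\frac{r_m}r\Bigr)
\leqslant\frac{2C}{mr_1}=O(m^{-1/2}).
\]
This proves (i).

\medskip\noindent
\emph{Part (ii).} Let $D\subset\CC^2$ be a pseudoconvex domain and $S\subset D$ a connected compact set. By Bishop's theorem on special analytic polyhedra \cite{Bi}, there are an open set $P$ with $S\subset P\Subset D$ and holomorphic functions $f_1,f_2$ such that $(f_1,f_2)$ maps $P$ properly to the unit bidisc.

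Choose $c_0>0$ such that $\{\varrho\leqslant c_0\}$ lies in the bidisc. For large $n$, the map $F=(f_1^n,f_2^n)$ satisfies $\varrho\circ F<c_0/2$ on $S$. By Sard's theorem, $\varrho\circ F$ has a regular value $c\in(c_0/2,c_0)$. The component of $\{\varrho\circ F<c\}\subset P$ containing $S$ is relatively compact in $P$. Letting $S$ exhaust $D$ proves (ii). \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{t:ell}}
We use the following identity of Curry--Ebenfelt \cite[Theorem 1.7]{CE2}. Let $M=\{\rho=0\}\subset\CC^2$ be compact, strictly pseudoconvex and obstruction flat, and let $\theta=i\bar\partial\rho$. Then
\begin{equation}\label{e:CE}
\int_M(X\rho)^2\,|Q|^2\,\theta\wedge d\theta=0
\end{equation}
for every holomorphic vector field $X$ defined near $M$.

After a complex affine change of coordinates, the ellipsoid is the zero set of
\[
\rho_0=|z|^2+|w|^2+\Re(az^2+bw^2)-1,\qquad 0\leqslant b\leqslant a<1 .
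\]
Define
\[
I[\rho]=\Re\Bigl((z\rho_z+w\rho_w)^2+\frac{2a}{1-a^2}\,\rho_z^2+\frac{2b}{1-b^2}\,\rho_w^2\Bigr).
\]
Applying \eqref{e:CE} to the fields $z\partial_z+w\partial_w$, $\partial_z$ and $\partial_w$ gives
\[
\int_MI[\rho]\,|Q|^2\,\theta\wedge d\theta=0 .
\]
So $M$ is spherical whenever $I[\rho]>0$ on $M$.

On the ellipsoid, put $p=\partial_z\rho_0=\bar z+az$ and $q=\partial_w\rho_0=\bar w+bw$, and let
\[
\Lambda=\frac{|p|^2}{1-a^2}+\frac{|q|^2}{1-b^2}>0,\qquad
\Theta=\frac{ap^2}{1-a^2}+\frac{bq^2}{1-b^2}.
\]
Since $(1-a^2)z=\bar p-ap$ and $(1-b^2)w=\bar q-bq$, we have $zp+wq=\Lambda-\Theta$. The equation $\rho_0=0$ says that the real part of this quantity is $1$. Thus $\Re\Theta=\Lambda-1$, and
\[
I[\rho_0]=1-(\Im\Theta)^2+2(\Lambda-1)=\Lambda^2-|\Theta|^2\geqslant(1-a^2)\Lambda^2>0 .
\]
The inequality $I>0$ involves only the points of the hypersurface and its tangent planes. It therefore persists on a $C^1$-neighborhood of the ellipsoid. An obstruction flat, strictly pseudoconvex boundary in this neighborhood is thus spherical. Being compact and simply connected, it is CR equivalent to the sphere, so the domain is biholomorphic to the ball. \hfill\qedsymbol

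\medskip

We close by comparing the two theorems. On a circular boundary, $z\varrho_z+w\varrho_w=1$, so \eqref{e:CE} would force $Q=0$ if it applied. It does not apply to the domains of Theorem~\ref{t:main}, whose Webster curvature $k+2\Re(\eps g)$ has poles along the Levi degenerate circles. These domains are convex and real-analytic, and their projective Beltrami coefficient $B/h$ is bounded by $9/10$. A proof of the strong Ramadanov conjecture, even for convex domains, must therefore use the nondegeneracy of the Levi form on the whole boundary.

\end{document}
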